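\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}

\title{Krylov Complexity for Open Quantum Systems:\\ Entropy Bounds and the Onset of Decoherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Krylov complexity $K$ of a density matrix detects decoherence. For a Lindbladian with finitely many jump operators and a pure initial state, $K$ is bounded below at all times by an explicit function of the eigenvalues of the evolved state, which vanishes only if that state is pure. For Gaussian states of the Caldeira--Leggett model the bound reads $K\ge(1-P)^2/4P$, where $P$ is the purity. A thermally damped oscillator saturates this inequality at all times. If only the decoherence term is kept, we prove $K\ge(1-P)^2/8P$ without assuming a Gaussian state. For two wave packets a distance $d$ apart, evolving under the full Caldeira--Leggett equation, we derive $K=\frac12(1-\sech\Gamma)+O(d^{-2})$ on the decoherence time scale, where $\Gamma$ is the decoherence function. The corresponding incoherent mixture has $K=O(d^{-2})$. The recently reported insensitivity of Krylov complexity to the onset of decoherence is therefore not a property of the Krylov basis. We show that it does hold for polynomial observables, as a consequence of a scaling property of the master equation.
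\end{abstract}

\section{Introduction}
\label{sec:intro}

A quantum system in contact with an environment loses energy and loses phase coherence, and the two processes can have very different time scales \cite{Zurek,BP}. The standard example is the Caldeira--Leggett (C-L) model of Brownian motion \cite{CL}. There the energy relaxes at a rate set by the friction $\gamma$, while a superposition of two packets at distance $d$ decoheres at the rate $2\gamma Td^2$, with $T$ the bath temperature. We set $\hbar$, $k_B$ and the mass to one. A useful probe of decoherence has to resolve this second, much faster, scale.

Measures of complexity are natural candidates, and circuit complexity is known to respond to the mixing of a reduced state \cite{circuit}. Krylov complexity measures how far an operator or a state has moved along the chain of vectors produced by repeated action of the generator \cite{Parker,BCMW}; see \cite{review} for a review. It has been extended to density matrices \cite{Caputa,DasMori} and to Lindblad dynamics \cite{Arnoldi,biLanczos,LTZ}, where speed limits \cite{speed} and a stochastic description \cite{stochastic} are also available.

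Bhattacharyya, Gool and Haque \cite{BGH} asked whether Krylov complexity sees the onset of decoherence in the C-L model. They examined quadratic observables, and the first few Lanczos coefficients of a Gaussian density matrix, and found no clear signature. They attributed this to the mismatch between the Krylov basis and the preferred basis of decoherence. The closest positive result that we know is due to Teh and Orito \cite{TO}. They solved two Ising dephasing channels, without a Hamiltonian and for a product initial state, and found that the complexity of the density matrix tracks the number of errors and detects a mixed-state transition. For unitarily evolving pure states, entanglement has been bounded in terms of Krylov spreading \cite{CMS}. To our knowledge, no general inequality forcing Krylov complexity to respond to decoherence has been given.

In this paper we prove such inequalities and compute the onset in the C-L model. Our main results are the following.
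\begin{itemize}
\item The complexity obeys the lower bound (\ref{main}), which involves only the eigenvalues of the density matrix. It holds at all times and for an arbitrary Hamiltonian. Its Gaussian form (\ref{gaussbound}) is optimal at every value of the purity.
\item Under the decoherence term alone, the purity bound (\ref{puritybound}) holds for non-Gaussian states as well. Its constant is optimal within a factor of two.
\item Under the full C-L equation, the complexity of a widely separated superposition is an explicit function of the decoherence function, Eq.~(\ref{catlaw}). At high temperature the complexity of a Gaussian state is an explicit function of its purity, Eqs.~(\ref{laguerreK}) and (\ref{highT}). Both statements control the entire infinite Krylov chain.
\end{itemize}

Sec.~\ref{sec:krylov} fixes the definitions and derives the general bound. Sec.~\ref{sec:damped} solves the damped oscillator, which saturates it. Sec.~\ref{sec:CL} treats the C-L model and explains the negative result for observables. Sec.~\ref{sec:disc} discusses the scope of the results. The technical estimates are proved in the appendices.

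\section{Krylov Complexity}
\label{sec:krylov}

Consider a Lindblad equation with $J$ jump operators,
\begin{equation}\label{lindblad}
\dot\rho=\cL\rho=G\rho+\rho G^\dagger+\sum_{a=1}^{J}L_a\rho L_a^\dagger,\qquad G=-iH-\frac12\sum_aL_a^\dagger L_a .
\end{equation}
Unless stated otherwise, the initial state is pure, $\rho_0=|\psi\rangle\langle\psi|$. We assume that $\psi$ lies in a domain preserved by $G$ and the $L_a$, so that all $\cL^n\rho_0$ exist. For oscillators we take $\psi$ to be a Schwartz function. We use the inner product $(A|B)=\Tr A^\dagger B$ and its norm. The return amplitude, purity and second R\'enyi entropy are
\begin{equation}
C(t)=(\rho_0|\rho(t)),\qquad P(t)=\Tr\rho(t)^2,\qquad S_2=-\ln P .
\end{equation}

Let $\cK_n=\mathrm{span}\{\rho_0,\cL\rho_0,\dots,\cL^n\rho_0\}$. Gram--Schmidt orthonormalization, that is, the Arnoldi algorithm \cite{Arnoldi}, gives the Krylov basis $O_0,O_1,\dots$. The amplitudes are $\phi_n=(O_n|\rho(t))$. As in \cite{TO}, we normalize them to probabilities $p_n=|\phi_n|^2/P$. The weight beyond site $n$ and the complexity are
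\begin{equation}\label{defK}
\epsilon_n=1-\sum_{k\le n}p_k=\frac{\dist(\rho(t),\cK_n)^2}{P},\qquad K(t)=\sum_{n\ge0}\epsilon_n .
\end{equation}
If the Krylov expansion of $\rho(t)$ converges to $\rho(t)$, this is the usual $K=\sum_nnp_n$. Otherwise $K=\infty$. In all our explicit examples $K$ is finite. The definition applies unchanged to a mixed $\rho_0$.

\subsection*{Moments Method}

Ref.~\cite{BGH} obtains Lanczos coefficients $a_n,b_n$ from the Hankel determinants of the moments $\mu_n=C^{(n)}(0)$. In particular $a_0=\mu_1$ and $b_1^2=\mu_2-\mu_1^2$. Up to phase conventions, the resulting amplitudes and complexity are
\begin{equation}\label{mom}
\tilde\phi_0=C,\qquad b_{n+1}\tilde\phi_{n+1}=(\partial_t-a_n)\tilde\phi_n-b_n\tilde\phi_{n-1},\qquad K_{\rm mom}=\sum_nn|\tilde\phi_n|^2 .
\end{equation}
If $\cL$ is Hermitian, as the decoherence term is, then $|\tilde\phi_n|=|\phi_n|$, and $K_{\rm mom}=PK$ whenever the expansion converges. For non-Hermitian $\cL$ the two constructions differ, and the recursion (\ref{mom}) can break down. Appendix~\ref{app:break} shows that this happens in the C-L model. We therefore work with (\ref{defK}), and indicate below what follows for $K_{\rm mom}$.

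\subsection*{Krylov Complexity and the Spectrum of the Density Matrix}

The operators in $\cK_n$ have small rank when $n$ is small, so they cannot approximate a highly mixed state. To quantify this, choose nested subspaces $\mathbb{C}\psi=V_0\subset V_1\subset\cdots$ of the system Hilbert space with
\begin{equation}\label{filtration}
L_aV_j\subset V_{j+1},\qquad GV_j\subset V_{j+2},\qquad \dim V_j\le N_j ,
\end{equation}
where $1=N_0\le N_1\le\cdots$. Explicit choices are given below. Let $\Pi_j$ project onto $V_j\ominus V_{j-1}$, with $V_{-1}=0$, and let $\Pi_\infty$ project onto the orthogonal complement of all the $V_j$. Since
\begin{equation}
\cL\,|u\rangle\langle v|=|Gu\rangle\langle v|+|u\rangle\langle Gv|+\sum_a|L_au\rangle\langle L_av| ,
\end{equation}
one application of $\cL$ raises the sum of the levels of the ket and the bra by at most two. Hence
\begin{equation}
A\in\cK_n\quad\Longrightarrow\quad \Pi_iA\,\Pi_j=0\quad\text{for } i+j>2n .
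\end{equation}
Comparisons of the Krylov index with a second grading have been used for closed systems in \cite{MvZ,Cao}. Here we apply that idea to the two sides of a density matrix.

The blocks $\Pi_i\rho\,\Pi_j$ of $\rho=\rho(t)$ are mutually orthogonal. The numbers $w_{ij}=\|\Pi_i\rho\,\Pi_j\|^2/P$ thus form a symmetric probability distribution, with marginals
\begin{equation}
\sum_jw_{ij}=\Tr(\Pi_i\varrho),\qquad \varrho=\rho^2/P .
\end{equation}
No element of $\cK_n$ can cancel a block with $i+j>2n$, so $\epsilon_n\ge\sum_{i+j>2n}w_{ij}$. On summing over $n\ge0$, each pair $(i,j)$ is counted $\lceil(i+j)/2\rceil$ times. Therefore
\begin{equation}
K\ge\sum_{i,j}\frac{i+j}{2}\,w_{ij}=\sum_ii\,\Tr(\Pi_i\varrho)=\sum_{j\ge0}\Big(1-\Tr\big[(\Pi_0+\dots+\Pi_j)\varrho\big]\Big).
\end{equation}
If $\Tr(\Pi_\infty\varrho)>0$, all these expressions are infinite.

Let $\lambda_0\ge\lambda_1\ge\cdots$ be the eigenvalues of $\rho(t)$, so that $q_l=\lambda_l^2/P$ are those of $\varrho$. By Ky Fan's maximum principle, a projector of rank at most $N_j$ has expectation value at most $q_0+\dots+q_{N_j-1}$ in $\varrho$. We arrive at our first result, valid for all $t\ge0$:
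\begin{equation}\label{main}
\boxed{\;K(t)\ \ge\ \sum_{j\ge0}\ \sum_{l\ge N_j}\frac{\lambda_l(t)^2}{P(t)}\;}
\end{equation}
The term $j=0$ equals $1-\lambda_0^2/P$, which is positive as soon as $\rho(t)$ is mixed. The right-hand side does not depend on the basis in which the state decoheres.

\subsection*{Entropy and Purity Bounds}

The entropy associated with (\ref{main}) is
\begin{equation}
\tilde S_2=-\sum_lq_l\ln q_l ,
\end{equation}
the refined R\'enyi entropy of index two \cite{Dong}. It vanishes exactly on pure states. The right-hand side of (\ref{main}) equals $\sum_lE_lq_l$, where $E_l=\#\{j:N_j\le l\}$ takes the value $j$ exactly $N_j-N_{j-1}$ times, with $N_{-1}=0$. Put $Z(z)=\sum_j(N_j-N_{j-1})z^j$. The relative entropy of $q_l$ with respect to $z^{E_l}/Z(z)$ is non-negative, which gives
\begin{equation}\label{gibbs}
\tilde S_2\le K\ln(1/z)+\ln Z(z)
\end{equation}
for every $z\in(0,1)$ at which $Z$ converges. There are three useful choices of $V_j$.
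\begin{itemize}
\item \emph{Any Lindbladian.} Give each $L_a$ weight one and $G$ weight two. Let $V_j$ be spanned by the words of weight at most $j$ acting on $\psi$. Counting words gives $Z=(1-Jz-z^2)^{-1}$, independently of $H$ and of the Hilbert space dimension.
\item \emph{Quadratic $H$ and linear $L_a$ on $f$ modes.} Let $V_j$ consist of the polynomials of degree at most $j$ in the $2f$ canonical variables, acting on $\psi$. Then $Z=(1-z)^{-F}$ with $F=2f$.
\item \emph{The same, with Gaussian $\psi$.} Now $\psi$ is the vacuum of $f$ annihilation operators that are affine in the canonical variables. After normal ordering only creation operators remain, so $Z=(1-z)^{-F}$ with $F=f$.
\end{itemize}
In the last two cases the choice $z=K/(K+F)$ in (\ref{gibbs}) yields
\begin{equation}\label{entropybound}
\tilde S_2\le F\,g(K/F),\qquad g(x)=(x+1)\ln(x+1)-x\ln x .
\end{equation}
Since $g(x)-1=\int_x^{x+1}\ln y\,dy\le\ln(x+\frac12)$, this implies $K\ge F(e^{\tilde S_2/F-1}-\frac12)$. The complexity of an oscillator is thus at least exponential in its entropy.

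For one mode and Gaussian $\psi$, the state $\rho(t)$ remains Gaussian. It is therefore unitarily equivalent to a thermal state \cite{Weedbrook}, with $\lambda_l=(1-\zeta)\zeta^l$ and $\zeta=(1-P)/(1+P)$. With $N_j=j+1$, the right-hand side of (\ref{main}) is $\sum_{j\ge0}\zeta^{2j+2}=\zeta^2/(1-\zeta^2)$. Hence
\begin{equation}\label{gaussbound}
\boxed{\;K(t)\ \ge\ \frac{(1-P)^2}{4P}=\sinh^2\frac{S_2}{2}\;}
\end{equation}
for every one-mode quadratic Lindbladian, every pure Gaussian initial state and all times.

\section{Damped Harmonic Oscillator}
\label{sec:damped}

Take $H=\omega a^\dagger a$ and a bath with occupation $\bar n>0$, so that $L_1=\sqrt{\kappa(\bar n+1)}\,a$ and $L_2=\sqrt{\kappa\bar n}\,a^\dagger$. On the projectors $e_n=|n\rangle\langle n|$ the Lindbladian acts as
\begin{equation}
\cL e_n=\kappa\bar n(n+1)(e_{n+1}-e_n)+\kappa(\bar n+1)n\,(e_{n-1}-e_n).
\end{equation}
Start from the vacuum. The coefficient of $e_{n+1}$ never vanishes, so $\cK_n=\mathrm{span}\{e_0,\dots,e_n\}$ and $O_n=e_n$. Direct substitution shows that the solution is thermal,
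\begin{equation}
\rho(t)=\sum_n\frac{\bar n_t^{\,n}}{(1+\bar n_t)^{n+1}}\,e_n,\qquad \bar n_t=\bar n(1-e^{-\kappa t}),\qquad P=\frac1{1+2\bar n_t}.
\end{equation}
The Krylov amplitudes are therefore the eigenvalues of the density matrix, and $p_n=q_n$. This gives
\begin{equation}
K(t)=\sum_nnq_n=\frac{\bar n_t^2}{1+2\bar n_t}=\frac{(1-P)^2}{4P}.
\end{equation}
Both (\ref{main}) and (\ref{gaussbound}) are equalities at all times. As $\bar n$ and $t$ vary, $P$ takes every value in $(0,1]$, so no larger function of the purity can replace the right-hand side of (\ref{gaussbound}). In this example the Krylov basis consists of the spectral projectors of $\rho(t)$.

\section{Caldeira--Leggett master equation}
\label{sec:CL}

In Lindblad form the C-L equation is \cite{BP}
\begin{equation}\label{CLeq}
\dot\rho=-i[H,\rho]-i\gamma[x,\{p,\rho\}]-D[x,[x,\rho]]-D'[p,[p,\rho]],
\end{equation}
with $H=\frac12(p^2+\omega^2x^2)$, $D=2\gamma T$ and $D'=\gamma/8T$. It has the Hamiltonian $H+\frac\gamma2(xp+px)$ and the single jump operator $\sqrt\gamma\,(\sqrt{4T}\,x+ip/\sqrt{4T})$. Dropping the second and fourth terms leaves the double-commutator equation, which was used for the density matrix in \cite{BGH}. Our results for density matrices apply to both equations.

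The bounds of Sec.~\ref{sec:krylov} hold for all values of $\omega$, $\gamma$ and $T$. Every pure initial state obeys $\tilde S_2\le2g(K/2)$, and Gaussian ones obey (\ref{gaussbound}). For instance, for the ground state of $H$ under the double-commutator equation, the covariance matrix $\Sigma$ found in \cite{BGH} gives
\begin{equation}
P^{-2}=4\det\Sigma=\Big(1+\frac{2Dt}{\omega}\Big)^2-\frac{4D^2}{\omega^4}\sin^2\omega t .
\end{equation}
Hence $K\ge Dt/2\omega-O(1)$ at late times.

To compute $K$ itself we use the characteristic function
\begin{equation}
\chi(\xi,t)=\int dX\,e^{ikX}\rho\Big(X+\frac r2,X-\frac r2,t\Big),\qquad \xi=(k,r),
\end{equation}
for which $(A|B)=\int\overline{\chi_A}\,\chi_B\,dk\,dr/2\pi$. Eq.~(\ref{CLeq}) becomes
\begin{equation}
\partial_t\chi=(M\xi)\cdot\nabla\chi-W(\xi)\chi,\qquad M\xi=(-\omega^2r,\;k-2\gamma r),\qquad W(\xi)=Dr^2+D'k^2 .
\end{equation}
Integration along characteristics gives
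\begin{equation}\label{solution}
\chi(\xi,t)=\chi_0(e^{tM}\xi)\,e^{-Q_t(\xi)},\qquad Q_t(\xi)=\int_0^tW(e^{t'M}\xi)\,dt' .
\end{equation}
If $\psi$ is a finite superposition of Gaussian wave packets, Appendix~\ref{app:tail} shows that $K(t)$ is finite at all times.

\subsection{Decoherence Function}
\label{sec:cat}

Consider the cat state $\psi\propto\psi_++\psi_-$, where
\begin{equation}
\psi_\pm(x)=(2\pi\sigma^2)^{-1/4}\,e^{-(x\mp d/2)^2/4\sigma^2},\qquad A_{\alpha\beta}=|\psi_\alpha\rangle\langle\psi_\beta| .
\end{equation}
We define the decoherence function by the decay of an off-diagonal block relative to a diagonal one,\footnote{For conserved pointer states this is the usual definition \cite{BP}. The curve plotted for the C-L model in \cite{BGH} is a related quantity, the contrast of the fringes in the position distribution, which has a different short-time behavior.}
\begin{equation}
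e^{\Gamma(t)}=\frac{\|e^{t\cL}A_{+-}\|}{\|e^{t\cL}A_{++}\|}.
\end{equation}
We measure time in units of the decoherence time, $\tau=Dd^2t$. Fix any $\tau_*>0$ and let $d\to\infty$, with $\sigma$ and all the coefficients in (\ref{CLeq}) fixed. The constants in the error terms may depend on these fixed quantities.

Appendix~\ref{app:cat} derives two facts from (\ref{solution}). First, $\rho$ is a holomorphic function of $\tau$ on the disc $|\tau|<2\tau_*$, and uniformly on that disc
\begin{equation}\label{catnorm}
\rho(\tau)=\tfrac12(A_{++}+A_{--})+\tfrac12e^{-\tau}(A_{+-}+A_{-+})+O(d^{-1})
\end{equation}
in norm. Second, uniformly for $0\le\tau\le\tau_*$,
\begin{equation}\label{catscalars}
\Gamma=-\tau+O(d^{-2}),\qquad C=\frac{1+e^{-\tau}}2+O(d^{-2}),\qquad P=\frac{1+e^{-2\tau}}2+O(d^{-2}).
\end{equation}
The first term of (\ref{defK}) is then
\begin{equation}
\epsilon_0=1-\frac{C^2}{P}=\frac12(1-\sech\tau)+O(d^{-2}).
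\end{equation}

A small weight far along the chain could still contribute to $K$, so the remaining terms must be bounded together. Put
\begin{equation}
R(\tau)=\rho(\tau)-\rho(0)-(1-e^{-\tau})\,\partial_\tau\rho(0).
\end{equation}
By (\ref{catnorm}) and Cauchy's estimate for $\partial_\tau\rho(0)$, we have $\|R\|=O(d^{-1})$ on the disc. Also $R^{(j)}(0)\in\cK_j$ for all $j$, and $\rho(\tau)-R(\tau)\in\cK_1$. The estimate (\ref{tail}) with $\theta\le\frac12$ gives, for $n\ge1$ and $\tau\le\tau_*$,
\begin{equation}
\dist(\rho(\tau),\cK_n)=\dist(R(\tau),\cK_n)\le2^{-n}\,O(d^{-1}).
\end{equation}
Hence $\sum_{n\ge1}\epsilon_n=O(d^{-2})$, and uniformly for $0\le\tau\le\tau_*$,
\begin{equation}\label{catlaw}
\boxed{\;K(t)=\frac12\big(1-\sech\Gamma(t)\big)+O(d^{-2}),\qquad \Gamma(t)=-2\gamma Td^2\,t+O(d^{-2})\;}
\end{equation}
At leading order the complexity rises monotonically from $0$ to $\frac12$ and determines the decoherence function. It reaches half of this height at $t=\operatorname{arccosh}(2)/(2\gamma Td^2)$.

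Two comparisons show that the step is caused by decoherence.
\begin{itemize}
\item Start from the incoherent mixture $\frac12(A_{++}+A_{--})$ and keep the same master equation.
\item Start from the cat state, switch off the bath, and look at the same times $t$.
\end{itemize}
In both cases Appendix~\ref{app:cat} gives $\rho(\tau)-\rho(0)=O(d^{-1})$ on the disc. Applying (\ref{tail}) to this difference bounds all $\epsilon_n$, including $\epsilon_0$, and gives $K=O(d^{-2})$. The step needs both the initial coherence and the bath.

The onset is also visible in the moments method. By (\ref{catnorm}), $C$ converges on the disc, and so do its derivatives. In the variable $\tau$ this gives $a_0\to-\frac12$ and $b_1^2\to\frac14$, and (\ref{mom}) gives $|\tilde\phi_1|\to\frac12(1-e^{-\tau})$. The first site alone therefore contributes $\frac14(1-e^{\Gamma})^2+o(1)$ to $K_{\rm mom}$.

\subsection{Isolating the Decoherence Term}
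\label{sec:pure}

We now keep only $\cL=-D[x,[x,\cdot\,]]$. Sec.~\ref{sec:highT} shows that this term controls the full equation at high temperature. Let $X,X'$ be independent random variables with density $|\psi|^2$, and let $\nu$ be the distribution of $y=D(X-X')^2$. The operator $h(-\cL)\rho_0$ has the kernel
\begin{equation}\label{kernel}
h\big(D(x-x')^2\big)\,\psi(x)\overline{\psi(x')},
\end{equation}
and its squared norm is $\int|h|^2d\nu$. The Krylov basis thus corresponds to the orthonormal polynomials $\pi_n$ of $\nu$. Their zeros are simple and positive, and we choose signs so that $\pi_n(0)>0$. Then
\begin{equation}
\phi_n(t)=\int\pi_n(y)\,e^{-yt}\,d\nu(y),\qquad C(t)=\phi_0(t),\qquad P(t)=C(2t).
\end{equation}

\subsubsection*{Lanczos Coefficients for a Gaussian State}

Let $|\psi|^2$ be Gaussian with variance $\sigma^2$, and put $\Lambda=4D\sigma^2$. Then $v=y/\Lambda$ has density $v^{-1/2}e^{-v}/\sqrt\pi$. The orthogonal polynomials are the Laguerre polynomials $L_n^{(-1/2)}(v)$, with squared norm $(\frac12)_n/n!$. Their recurrence relation gives
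\begin{equation}
a_n=-\Lambda\big(2n+\tfrac12\big),\qquad b_n=\Lambda\sqrt{n\big(n-\tfrac12\big)}.
\end{equation}
This agrees with the observation in \cite{BGH} that the coefficients grow with $n$ and that the $a_n$ are real and negative. With $u=\Lambda t$, the Laguerre generating function gives
\begin{equation}
e^{-uv}=\frac1{\sqrt{1+u}}\sum_n\Big(\frac u{1+u}\Big)^nL_n^{(-1/2)}(v),\qquad \phi_n^2=\frac{(\frac12)_n}{n!}\,\frac{u^{2n}}{(1+u)^{2n+1}}.
\end{equation}
Summing the binomial series, we find $P=(1+2u)^{-1/2}$ and
\begin{equation}\label{laguerreK}
K=\frac{u^2}{2(1+2u)}=\frac{(1-P^2)^2}{8P^2}=\frac12\sinh^2S_2 .
\end{equation}
The Laguerre chain itself is known \cite{MuckYang}, and the same amplitudes with $u\to-u$ appear in the infinite-range model of \cite{TO}. What we need from it is that the complexity is a function of the purity alone.

\subsubsection*{Arbitrary Pure States}

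For a non-Gaussian state the purity does not determine the spectrum, so a bound in terms of $P$ requires more than (\ref{main}). We obtain one in three steps.

\emph{Step 1: rank.} Take $h=\sum_{k\le n}\pi_k(0)\pi_k$ and $A=h(-\cL)\rho_0$. In (\ref{kernel}) the polynomial has degree at most $2n$ in $x$, so $A$ has rank at most $2n+1$. Moreover $\Tr A=h(0)=\|A\|^2$. The inequality $|\Tr A|^2\le\mathrm{rank}(A)\,\|A\|^2$ then gives
\begin{equation}\label{volume}
\sum_{k\le n}\pi_k(0)^2\le2n+1 .
\end{equation}

\emph{Step 2: monotonicity.} Let $U$ be a polynomial of degree $n$ whose leading coefficient has sign $(-1)^n$. Suppose that it is orthogonal to all lower degrees with respect to a positive measure $m$ on $[0,\infty)$ with infinite support. Then
\begin{equation}\label{sign}
\int U(y)\,e^{-yt}\,dm(y)\ge0 .
\end{equation}
To see this, subtract from $e^{-yt}$ the polynomial of degree less than $n$ that interpolates it at the zeros $y_1,\dots,y_n$ of $U$. The integral does not change. The remainder is $(-t)^ne^{-y_*t}\prod_i(y-y_i)/n!$ for some $y_*=y_*(y)\ge0$, and its product with $U$ is non-negative.

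Taking $U=\pi_n$ and $m=\nu$ gives $\phi_n\ge0$. Next take
\begin{equation}
U(y)=\frac1y\left(\frac{\pi_n(y)}{\pi_n(0)}-\frac{\pi_{n+1}(y)}{\pi_{n+1}(0)}\right),\qquad dm=y\,d\nu .
\end{equation}
This is a polynomial of degree $n$ with the required sign and orthogonality. Eq.~(\ref{sign}) now says that $\phi_n/\pi_n(0)$ is non-increasing in $n$, a monotonicity familiar from birth-and-death chains \cite{KM}. Hence $0\le\phi_n\le\pi_n(0)\,\phi_0$, and (\ref{volume}) gives
\begin{equation}\label{cumul}
\sum_{k\le n}p_k\le(2n+1)\,p_0 .
\end{equation}

\emph{Step 3: the first site.} Writing $e^{-Dt(X-X')^2}$ as a Fourier integral, we have
\begin{equation}
C(t)=\frac1{\sqrt{4\pi Dt}}\int dk\,\big|\E\,e^{ikX}\big|^2\,e^{-k^2/4Dt}.
\end{equation}
So $\sqrt t\,C(t)$ is increasing. It follows that $C(t)\le\sqrt2\,C(2t)$, and $p_0=C^2/P\le2P$.

Keeping the first $N$ terms of (\ref{defK}) and using (\ref{cumul}), we obtain
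\begin{equation}
K\ge N-2PN^2=\frac1{8P}-2P\Big(N-\frac1{4P}\Big)^2 .
\end{equation}
The integer nearest to $1/4P$ gives $K\ge1/8P-P/2$. This is at least $(1-P)^2/8P$ when $P\le\frac25$. For $P>\frac25$, Appendix~\ref{app:early} shows that $\epsilon_0\ge(1-P)^2/8P$. Therefore, for every Schwartz wave function and all $t\ge0$,
\begin{equation}\label{puritybound}
\boxed{\;K(t)\ \ge\ \frac{(1-P)^2}{8P}\;}
\end{equation}
Whenever the Krylov expansion converges, this is equivalent to $K_{\rm mom}\ge(1-P)^2/8$. The complexity used in \cite{BGH} is then at least one eighth of the squared linear entropy.

The constant $\frac18$ cannot be raised above $\frac14$. Indeed, the derivation of (\ref{catlaw}) also applies with $M=0$ and $D'=0$. Taking $d\to\infty$ and then $\tau\to0$ gives $K\simeq\tau^2/4$ and $1-P\simeq\tau$.

\subsection{Krylov Complexity of density matrices at high temperature}
\label{sec:highT}

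We return to the full equation (\ref{CLeq}). Let $\psi$ be a fixed finite superposition of Gaussian packets. Let $T\to\infty$ with $\omega$, $\gamma$ and $s=Dt>0$ fixed, so that $t$ stays of the order of the decoherence time.

The function $\chi_0$ is a finite sum of exponentials of quadratic polynomials, whose quadratic parts have negative definite real part. There are thus constants $B,c>0$ such that $|\chi_0(Y\xi)|\le Be^{-c|\xi|^2}$ for all real $\xi$ and all complex matrices $Y$ near the identity. Let $\Omega$ be the disc in the complex plane with diameter $(-c/4,\,s+1)$. For $t=z/D$ with $z\in\Omega$ we have, uniformly,
\begin{equation}
e^{tM}=1+O(D^{-1}),\qquad Q_t(\xi)=zr^2+O(D^{-1})|\xi|^2 .
\end{equation}
For large $D$, the solution (\ref{solution}) is therefore bounded on $\Omega$ by $Be^{-c|\xi|^2/2}$. It is holomorphic in $z$, and it converges in norm, uniformly on $\Omega$, to $\chi_0e^{-zr^2}$. This limit is the solution considered in Sec.~\ref{sec:pure}.

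By Cauchy's formula, the $z$-derivatives at zero converge to the linearly independent vectors $(-r^2)^j\chi_0$. The projector onto each $\cK_n$ converges, and so does each $\epsilon_n$. Eq.~(\ref{tail}) bounds $\epsilon_n$ by a constant times $\theta^{2n}$, with the constant and $\theta<1$ independent of $D$. Dominated convergence now gives
\begin{equation}\label{highT}
\lim_{T\to\infty}K(s/D)=K_{\rm dec}(s),\qquad \lim_{T\to\infty}P(s/D)=P_{\rm dec}(s),
\end{equation}
where the subscript refers to the decoherence term alone, evaluated at $Dt=s$. In this limit the full equation obeys (\ref{puritybound}), and a single Gaussian packet obeys $K=\frac12\sinh^2S_2$.

The limiting Hankel determinants are positive. For each fixed $n$, the amplitude $\tilde\phi_n$ therefore exists at large $T$, and $|\tilde\phi_n|$ has the same limit as $|\phi_n|$. Hence
\begin{equation}
\lim_{N\to\infty}\lim_{T\to\infty}\sum_{n\le N}n|\tilde\phi_n|^2=P_{\rm dec}K_{\rm dec}\ge\frac{(1-P_{\rm dec})^2}{8}.
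\end{equation}

\subsection{Krylov Complexity of polynomial observables}
\label{sec:obs}

It remains to explain why the observables $p^2$ and $x^2$ do not show the onset. On Weyl symbols, the adjoint of (\ref{CLeq}) is
\begin{equation}
\cL^\dagger=p\,\partial_x-(\omega^2x+2\gamma p)\,\partial_p+D\,\partial_p^2+D'\,\partial_x^2 .
\end{equation}
It preserves the space $\mathcal P_\ell$ of polynomials of degree at most $\ell$. The diffusion terms strictly lower the degree, so the eigenvalues on $\mathcal P_\ell$ do not depend on $T$.\footnote{In particular, $p^2$ evolves within the span of $1$, $x^2$, $xp+px$ and $p^2$, with exponents $0$, $-2\gamma$ and $-2\gamma\pm2i\sqrt{\omega^2-\gamma^2}$. Its Krylov dimension is at most four. We differ here from \cite{BGH}, where the dimension is given as five and the correlator contains factors $e^{\pm4\gamma Tt}$. Those factors arise from writing the identity as $aa^\dagger-a^\dagger a$ and assigning separate exponents to the two terms.}

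Fix $\omega,\gamma>0$, and define the complexity $K_O$ of $O\in\mathcal P_\ell$ as in (\ref{defK}), using $\cL^\dagger$ and the thermal inner product $\Tr(e^{-H/T}A^\dagger B)/\Tr e^{-H/T}$. In the variables $\hat x=x/\sqrt T$ and $\hat p=p/\sqrt T$,
\begin{equation}
\cL^\dagger=\hat p\,\partial_{\hat x}-(\omega^2\hat x+2\gamma\hat p)\,\partial_{\hat p}+2\gamma\,\partial_{\hat p}^2+\frac{\gamma}{8T^2}\,\partial_{\hat x}^2 ,
\end{equation}
which has a limit as $T\to\infty$. Since $[\hat x,\hat p]=i/T$, Wick's theorem shows that the inner product on $\mathcal P_\ell$ also converges. Its limit is the positive definite classical product with weight proportional to $e^{-(\hat p^2+\omega^2\hat x^2)/2}$.

Consequently $\|\cL^\dagger\|\le c$ on $\mathcal P_\ell$ for all large $T$, with $c$ depending only on $\omega$, $\gamma$ and $\ell$. From $O-O(t)=(e^{-t\cL^\dagger}-1)O(t)$ we get $\epsilon_n\le\epsilon_0\le(e^{ct}-1)^2$. Fewer than $\dim\mathcal P_\ell$ of the $\epsilon_n$ are nonzero, so
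\begin{equation}
K_O(t)\le(\dim\mathcal P_\ell-1)\,(e^{ct}-1)^2
\end{equation}
uniformly at high temperature. At the times $t=s/D$ of (\ref{highT}), this is $O(T^{-2})$, while the complexity of the density matrix is of order one. No polynomial observable of fixed degree resolves the decoherence time in this limit.

\section{Discussion}
\label{sec:disc}

The Krylov complexity of a density matrix must respond to decoherence, because the early Krylov vectors have low rank. The resulting bound (\ref{main}) makes no reference to a preferred basis, and the damped oscillator saturates it. In the C-L model the response can be computed. On the decoherence time scale, the complexity of a cat state tends to $\frac12(1-\sech\Gamma)$ at large separation, and that of a Gaussian state tends to $\frac12\sinh^2S_2$ at high temperature.

These results revise both parts of the picture in \cite{BGH}. For observables we confirm the absence of a signal and extend it to all polynomials of fixed degree. Its cause is that the temperature scales out of their dynamics. For density matrices the conclusion is reversed. The example in \cite{BGH} has $D/\omega^2=60$, which is in the decoherence-dominated regime of Sec.~\ref{sec:highT}. In that limit the early-time curve has no separate feature marking decoherence because the whole curve is a function of the purity.

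The results have some limitations. The all-time bounds go in one direction only, since unitary motion also generates complexity. Exact relations to decoherence are established only in the models and limits described above. For a non-Gaussian state under the full equation at finite temperature, our all-time bound involves $\tilde S_2$ and not the purity. For non-Hermitian $\cL$ we control finitely many sites of the moments method at a time, and not its full sum. Finally, our statements concern the Markovian master equation, which describes a physical bath only at times longer than the bath correlation time.

The optimal constant in (\ref{puritybound}) lies between $\frac18$ and $\frac14$, and we leave its value open. It would also be useful to find a version of (\ref{main}) for non-Markovian dynamics, where coherence can return to the system.

\appendix

\section{Tail of the Krylov distribution}
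\label{app:tail}

Conformal maps are a standard tool for estimating the error of Krylov approximations \cite{HL}. We need the following simple version. Let $\Omega$ be a bounded, simply connected domain containing $0$. Let $R$ be holomorphic on $\Omega$ with values in the Hilbert--Schmidt operators, with $\|R\|\le B$ and $R^{(j)}(0)\in\cK_j$ for all $j$.

Let $\varphi$ map the unit disc conformally onto $\Omega$ with $\varphi(0)=0$, and expand $R(\varphi(w))=\sum_jR_jw^j$. By the chain rule $R_j\in\cK_j$, and by Cauchy's estimate $\|R_j\|\le B$. Truncating the series at $j=n$ gives
\begin{equation}\label{tail}
\dist(R(z),\cK_n)\le\frac{B\,\theta^{n+1}}{1-\theta},\qquad \theta=|\varphi^{-1}(z)|<1 .
\end{equation}
The number $\theta$ depends only on $\Omega$ and $z$. For a disc centered at $0$, it is $|z|$ divided by the radius.

For a finite superposition of Gaussian packets, (\ref{solution}) is entire in $t$ at each $\xi$. For real $t\ge0$ we have $Q_t\ge0$, so the quadratic form in each exponent has negative definite real part. By continuity this remains true, uniformly, on a thin open rectangle around any interval $[0,t]$. On that rectangle $\chi$ is dominated by a fixed Gaussian, so $\rho$ is bounded and holomorphic in norm, with $\rho^{(j)}(0)=\cL^j\rho_0$. Eq.~(\ref{tail}) then shows that $\epsilon_n$ decays geometrically and $K(t)<\infty$.

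\section{Time evolution of the cat state}
\label{app:cat}

Let $\chi_g(k,r)=\exp(-\sigma^2k^2/2-r^2/8\sigma^2)$. The four blocks have the characteristic functions
\begin{equation}
\chi_{\pm\pm}=e^{\pm ikd/2}\chi_g(k,r),\qquad \chi_{\pm\mp}=\chi_g(k,r\mp d).
\end{equation}
For each block write $\xi=\xi_*+\eta$, where the center $\xi_*$ is $0$ for a diagonal block and $(0,\pm d)$ for an off-diagonal one. For complex $|\tau|\le2\tau_*$ we have $t=O(d^{-2})$. Hence
\begin{equation}
e^{tM}\xi=\xi+\delta,\qquad \delta=(e^{tM}-1)\xi_*+O(d^{-2})\,\eta .
\end{equation}
The first term of $\delta$ vanishes for diagonal blocks and is $O(d^{-1})$ for the others. The exponent in (\ref{solution}) changes in three ways.
\begin{itemize}
\item Replacing $\eta$ by $\eta+\delta$ in $\chi_g$ adds a term linear in $\eta$ with coefficient $O(d^{-1})$. It also adds constant and quadratic terms with coefficients $O(d^{-2})$.
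\item For a diagonal block, the phase $\pm ikd/2$ changes by a term linear in $\eta$ with coefficient $O(d^{-1})$.
\item As a quadratic form, $Q_t=tW+O(d^{-4})$. Its value at $\xi_*$ is $0$ for diagonal blocks and $\tau+O(d^{-2})$ for the others. Its linear and quadratic coefficients in $\eta$ are $O(d^{-1})$ and $O(d^{-2})$.
\end{itemize}
Altogether,
\begin{equation}\label{blocks}
\chi_{\alpha\beta}(\xi,t)=c_{\alpha\beta}\,\chi_{\alpha\beta}(\xi)\,\exp\big(h_0+h_1\cdot\eta+\eta\cdot h_2\eta\big),\qquad h_1=O(d^{-1}),\quad h_0,h_2=O(d^{-2}),
\end{equation}
with $c_{\pm\pm}=1$ and $c_{\pm\mp}=e^{-\tau}$. If the bath is switched off, the same formula holds at the same times with all $c_{\alpha\beta}=1$.

For large $d$ the Gaussian $\chi_g(\eta)$ dominates the last factor in (\ref{blocks}). Each block is therefore holomorphic in $\tau$, and
\begin{equation}
e^{t\cL}A_{\alpha\beta}=c_{\alpha\beta}A_{\alpha\beta}+O(d^{-1})
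\end{equation}
in norm. Since $\rho_0=\frac12(1+e^{-d^2/8\sigma^2})^{-1}\sum_{\alpha\beta}A_{\alpha\beta}$, this proves (\ref{catnorm}). It also proves the estimate used for the two comparisons in Sec.~\ref{sec:cat}.

Now let $\tau$ be real. The weight $|\chi_{\alpha\beta}|^2/2\pi=\chi_g(\eta)^2/2\pi$ is an even probability density in $\eta$. When the last factor of (\ref{blocks}) is expanded, the only term of order $d^{-1}$ is odd and integrates to zero. Thus
\begin{equation}
(A_{\alpha\beta}|e^{t\cL}A_{\alpha\beta})=c_{\alpha\beta}+O(d^{-2}),\qquad \|e^{t\cL}A_{\alpha\beta}\|^2=c_{\alpha\beta}^2+O(d^{-2}).
\end{equation}
Overlaps between two different blocks, evolved or not, are exponentially small in $d^2$. If one of the blocks is off-diagonal, this is because the two Gaussians have centers at least $d$ apart. For the two diagonal blocks, the overlap is a Gaussian integral with the phase $e^{\pm ikd}$, and has modulus $\exp(-d^2/4\sigma^2+O(1))$. Summing over the blocks gives (\ref{catscalars}).

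\section{The purity bound for $P>2/5$}
\label{app:early}

We use the setting of Sec.~\ref{sec:pure}, with $t>0$ and $P>\frac25$. Since $\epsilon_0=(P-C^2)/P$, we must show that $P-C^2\ge(1-P)^2/8$.

If $C^2\le0.355$, then $P-C^2\ge0.045\ge(1-P)^2/8$. Otherwise $C=e^{-a}$ with $0<a<0.52$. In this range of $a$ we have the inequality
\begin{equation}\label{elementary}
\big|e^{a(1-u^2)}-1\big|\ge\sinh a\,\Big|\cos\frac{\pi u}2\Big|,\qquad u\ge0,
\end{equation}
which is proved below. Apply it to $u=|X-X'|\sqrt{Dt/a}$, for which $\E\,e^{-au^2}=C$ and $\E\,e^{-2au^2}=P$. With $k=\pi\sqrt{Dt/a}$ we have $\E\cos\pi u=|\E\,e^{ikX}|^2\ge0$, so $\E\cos^2(\pi u/2)\ge\frac12$. Therefore
\begin{equation}
P-C^2=C^2\,\E\big(e^{a(1-u^2)}-1\big)^2\ge\frac{C^2\sinh^2a}{2}=\frac{(1-C^2)^2}8\ge\frac{(1-P)^2}8 ,
\end{equation}
where the last step uses $C^2\le P\le1$.

To prove (\ref{elementary}) for $u\le1$, put $v=1-u^2$. The left-hand side is at least $av(1+av/2)$. The product formula for the cosine gives $\cos(\pi u/2)\le v(1-u^2/9)$, and $\sinh a\le a(1+a^2/5)$ in our range. It is thus enough that
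\begin{equation}
(1-u^2/9)(1+a^2/5)\le1+av/2 .
\end{equation}
For $u^2\ge\frac12$ the left-hand side is at most $\frac{17}{18}\times1.055<1$. For $u^2\le\frac12$ we have $a^2/5\le a/4\le av/2$.

For $u\ge1$, put $h(u)=(1-e^{-a(u^2-1)})/\sinh a$. This is the product of $(1-e^{-a(u^2-1)})/a$ and $a/\sinh a$, both non-increasing in $a$, so we may take $a=0.52$. Then $2au^2>1$, and $h$ is increasing and concave on $u\ge1$. Also $h(1)=0$ and $h(1+2/\pi)>0.58/0.55>1$. Hence
\begin{equation}
h(u)\ge\min\Big\{1,\frac\pi2(u-1)\Big\}\ge\Big|\cos\frac{\pi u}2\Big| ,
\end{equation}
which completes the proof.

\section{Breakdown of the moments method in the C-L model}
\label{app:break}

Take the double-commutator equation, with the ground state of $H$ displaced by $x_0$ as the initial state. Write $\cL=\cL_H+\cL_D$, where $\cL_H=-i[H,\cdot\,]$ is anti-Hermitian and $\cL_D$ is Hermitian. Both map $\rho_0$ to Hermitian operators, so the cross terms in $\mu_2=(\cL^\dagger\rho_0|\cL\rho_0)$ cancel. Using Sec.~\ref{sec:pure} with $\Lambda=2D/\omega$, we find
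\begin{equation}
b_1^2=\|\cL_D\rho_0\|^2-\mu_1^2-\|\cL_H\rho_0\|^2=\frac{\Lambda^2}2-2\,\mathrm{Var}_\psi(H)=\frac{2D^2}{\omega^2}-\omega^3x_0^2 .
\end{equation}
This vanishes at $x_0^2=2D^2/\omega^5$. The covariance matrix grows linearly in $t$ while the mean stays bounded, so $C(t)$ decays as $1/t$ and is not an exponential. The numerator of $\tilde\phi_1=(\dot C-a_0C)/b_1$ therefore does not vanish identically, and $\tilde\phi_1$ diverges at generic times as $x_0$ approaches this value. The complexity (\ref{defK}) remains finite there, by Appendix~\ref{app:tail}.

\end{document}
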